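\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\bH{{\mathbf H}}\def\bI{{\mathbf I}}\def\bC{{\mathbf C}}\def\bY{{\mathbf Y}}
\def\bW{{\mathbf W}}\def\bS{{\mathbf S}}\def\bG{{\mathbf G}}\def\bU{{\mathbf U}}\def\bT{{\mathbf T}}
\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bn{{\mathbf n}}\def\bs{{\mathbf s}}\def\bz{{\mathbf z}}
\def\be{{\mathbf e}}\def\bb{{\mathbf b}}\def\bt{{\mathbf t}}\def\bu{{\mathbf u}}\def\bv{{\mathbf v}}
\def\bnu{{\boldsymbol\nu}}\def\one{{\mathbf 1}}\def\ii{{\mathrm i}}
\def\prob{{\mathbb P}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\ul#1{\underline{#1}}

\title{Diversity of Semidefinite Relaxation MIMO Receivers}
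\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The semidefinite relaxation (SDR) receiver is known to match the diversity of the maximum likelihood receiver when the MIMO channel is real-valued and has at least as many outputs as inputs. Its diversity in the complex Rayleigh channel has remained open. This work finds that diversity exactly, for 4-QAM with sign rounding and any number $M$ of transmit and $N$ of receive antennas. The answer is in general fractional. For $N\ge M\ge 8$ it equals $N-(2M-1)/6$, and full diversity is never reached once $M\ge2$. The analysis counts the channel eigenvalues that lie below the noise level, as in the fixed-rate analysis of MMSE receivers, and adds the cost of aligning the corresponding eigenvectors. The real-valued channel with fewer outputs than inputs, for which only a lower bound was available, is also solved.
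\end{abstract}

\section{Introduction}

Semidefinite relaxation (SDR) is a standard way to approach maximum likelihood (ML) performance at polynomial cost~\cite{Tan,Ma}. In fading channels its main theoretical support is a theorem of Jald\'en and Ottersten~\cite{JO}: with binary inputs and a real Gaussian channel with $M$ inputs and $N\ge M$ outputs, the SDR and ML receivers have the same diversity.

Wireless channels, however, are complex-valued. A 4-QAM system can be rewritten as a real binary system of twice the size, but the entries of the resulting matrix are dependent and the theorem does not apply. This case was left open in~\cite{JO}, where simulations suggested a small loss of diversity. For the real channel with $N<M$, only a lower bound was obtained there.

This raises several questions. What is the diversity of the SDR receiver in the complex channel? Can additional receive antennas make up for a loss? How far can the system be overloaded before an error floor appears?

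Our starting point is the analysis of the MMSE receiver by Mehana and Nosratinia~\cite{MN}. They observed that at high SNR $\rho$ each term $1/(1+\rho\lambda)$, with $\lambda$ a channel eigenvalue, is essentially zero or one. Fixed-rate outage is therefore decided by the {\em number} of weak eigenvalues, together with an event for the eigenvectors that has constant probability. We show that the same count governs the SDR receiver. The new difficulty is that the eigenvector event is now rare: the rows of a basis of the weak subspace must lie near the intersection of two quadrics. In the complex channel the two quadrics can be tangent or can osculate, and these degenerate positions usually dominate the error probability.

The central result is as follows. Let $k_0=\max(1,M-N)$ and
\begin{equation}
E(k)=k(k+N-M),\qquad \phi(k)=(2M+1-2k^2-3k)^+,\qquad
\psi_f=\frac{3M-5}{2},\qquad \psi_c=\frac{4M-k_0^2-4k_0}{3},
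\end{equation}
where $(\cdot)^+=\max(0,\cdot)$. For all $M$ and $N$, the SDR diversity under 4-QAM is
\begin{equation}
d^*=\min\Big\{\min_{k_0\le k\le M}\big[E(k)+\tfrac12\phi(k)\big],\;\; E(k_0)+\tfrac12\min(\psi_f,\psi_c)^+\Big\}.\label{eq:d}
\end{equation}
For example, the $2\times2$ system has diversity $1$, the same as zero forcing, and the $4\times4$ system has diversity $11/4$. Large square systems keep two thirds of the ML diversity.

We briefly review the related work. The closest is~\cite{JO}, from which we take the reduction of errors to a noise-free channel event. That event was bounded there by a covering argument, of which our volume estimates are a refinement. The eigenvalue exponents are due to Zheng and Tse~\cite{ZT}, and conditioning on the eigenvectors was used for linear receivers by Kumar et al.~\cite{KCM} and in~\cite{MN}. Kisialiou and Luo~\cite{KL} and So~\cite{So} bounded the approximation ratio of SDR. Lu et al.~\cite{Lu} and Jiang et al.~\cite{Jiang} gave conditions under which various relaxations have rank-one solutions. Neither line of work yields the diversity. Full diversity at low complexity is available through lattice reduction~\cite{TMK}, and Papailiopoulos~\cite{Pap} recently studied polynomial-time detection when the dimension grows. To our knowledge, the exact SDR diversity has not been determined beyond the setting of~\cite{JO}.

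The remainder of the paper proceeds as follows. Section~\ref{sec:model} gives the system model. Section~\ref{sec:out} bounds the outage probability from both sides. Section~\ref{sec:err} passes from outage to errors and states the main theorem. Section~\ref{sec:real} treats the real-valued channel. The volume computations are in the Appendix.

\section{SDR Receivers}\label{sec:model}

We consider the flat fading channel
\begin{equation}
\by=\bH\bs+\bn ,
\end{equation}
where $\bH\in\C^{N\times M}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and is known to the receiver, $\bs$ is uniform on $\{\pm1\pm\ii\}^M$, and $\bn\sim\mathcal{CN}(0,\rho^{-1}\bI)$. The three are independent. The diversity is $d=-\lim_{\rho\to\infty}\log P_{err}/\log\rho$. For the ML receiver it equals $N$.

We identify $\C^M$ with $\R^m$, $m=2M$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. An underline denotes the real form of a matrix or vector. Antennas are indexed by $j$ and real coordinates by $l$. The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and the word ``bounded'' refer to constants that depend only on $M$ and $N$. The symbol $\lessapprox$ allows in addition a fixed power of the logarithm of the asymptotic parameter. The Lebesgue measure of a set is $|\cdot|$, and the norm of a polynomial is the largest modulus of its coefficients.

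\subsection{SDR Detector}

The receiver solves, over $\bx\in\R^m$ and real symmetric $\bC$,
\begin{equation}
\min\;\|\by-\bH\bx\|^2+\tr(\ul\bH\bC\ul\bH^T)\quad\text{subject to}\quad \bC\succeq0,\quad x_l^2+C_{ll}=1\ \ (1\le l\le m),\label{eq:sdr}
\end{equation}
and outputs the signs of $\bx$. This is the receiver of~\cite{JO}, whose matrix variable is $\left[\begin{smallmatrix}\bC+\bx\bx^T&\bx\\ \bx^T&1\end{smallmatrix}\right]$. We count an error if some minimizer has $x_ls_l\le0$ for some $l$. The proofs show that the treatment of ties is immaterial whenever the diversity is positive. For reference, the known result is the following.

\begin{theorem}[\cite{JO}]\label{th:JO}
Let $\bH$ be real i.i.d.\ Gaussian and $\bs\in\{\pm1\}^M$. If $N\ge M$, then $d=N/2$. If $r=M-N>0$, then $d\ge\frac12\big(M-r(r+3)/2\big)$.
\end{theorem}

Multiplying the columns of $\bH$ by powers of $\ii$ preserves both its law and the relaxation, so we take $\ul\bs=\one$. For a feasible point put $\be=\one-\bx$ and $\bY=\bC+\be\be^T$. The constraints become
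\begin{equation}
\bY\succeq\be\be^T,\qquad \diag\bY=2\be ,
\end{equation}
which imply $0\le e_l\le2$. The objective is $\|\bn\|^2+J$, where
\begin{equation}
J=\tr(\ul\bH\bY\ul\bH^T)+2\langle\bn,\bH\be\rangle .\label{eq:J}
\end{equation}
Since $\bY=0$ is feasible, a minimizer has $J\le0$. By the Cauchy--Schwarz inequality it then satisfies
\begin{equation}
\|\bH\be\|^2\le\tr(\ul\bH\bY\ul\bH^T)\le4\|\bn\|^2 .\label{eq:small}
\end{equation}

\subsection{Feasible Points on a Subspace}

Let $\bW\in\C^{M\times k}$ have rows $w^{(1)},\dots,w^{(M)}$. Points supported on its column space have the form $\be=\bW\bb$, $\bY=\ul\bW\bS\ul\bW^T$, with $\bS$ real symmetric. The pairs $\theta=(\bb,\bS)$ form a real vector space of dimension $D_k=2k^2+3k$. On it we define the linear map
\begin{equation}
\Phi_{\bW}\theta=\diag\bY-2\be\in\R^m .
\end{equation}

We also write $\theta$ as a {\em triple} $(z,h,c)$, consisting of a complex linear form, a Hermitian form and a complex quadratic form in a row vector $w\in\C^k$. Put $z(w)=2(1-\ii)w\bb$. For $\bS=\ul\bv\,\ul\bv^T$ put $h(w)=|w\bv|^2$ and $c(w)=-\ii(w\bv)^2$, and extend linearly in $\bS$. This is a linear bijection between pairs and triples. With
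\begin{equation}
F_\theta(w)=h(w)+\ii\im c(w)-z(w),
\end{equation}
the two entries of $\Phi_\bW\theta$ that belong to antenna $j$ are $\frac12(\re F_\theta\mp\im F_\theta)(w^{(j)})$. The quadratic form of $\bS$ corresponds to $(h-\im c)/2$. Rotating the phase of $w$ therefore shows that
\begin{equation}
\bS\succeq0\iff|c|\le h,\qquad\quad \bS\succeq\ul\bb\,\ul\bb^T\iff|c-z^2/8|\le h-|z|^2/8 .\label{eq:psd}
\end{equation}

The zeros of $F_\theta$ can be found one complex line at a time. Fix $w$ with $z(w)=1$, and abbreviate $h=h(w)$, $c=c(w)$. At the multiple of $w$ where $1/z=x(1-\ii\tau)$, with $x$ and $\tau$ real,
\begin{equation}
\frac{F_\theta}{|z|^2}=(h-x)+\ii\Big(\frac{\im\big((1+\ii\tau)^2c\big)}{1+\tau^2}-x\tau\Big).\label{eq:line}
\end{equation}
For $h>0$, the nonzero zeros on the line are thus given by $x=h$ and the real roots of
\begin{equation}
p(\tau)=\tau(1+\tau^2)h-\im\big((1+\ii\tau)^2c\big)=h\tau^3+(\im c)\tau^2+(h-2\re c)\tau-\im c .\label{eq:p}
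\end{equation}
A simple root is a regular point of $F_\theta$. We call a double root a {\em fold}, and the triple root that occurs at $c=h/2$ a {\em cusp}. These three cases produce the terms $\phi$, $\psi_f$ and $\psi_c$ in~\eqref{eq:d}.

\section{Outage Analysis}\label{sec:out}

We say that the channel is in outage at level $\epsilon$ if some feasible point has $\max_le_l\ge1$ and $\tr(\ul\bH\bY\ul\bH^T)\le\epsilon^2$. The probability of this event is denoted $P_{out}(\epsilon)$.

Write $\bH^H\bH=\bU\diag(\lambda_1,\dots,\lambda_M)\bU^H$ with $\lambda_1\le\dots\le\lambda_M$, where $\bU$ is Haar distributed and independent of the eigenvalues. The nonzero eigenvalues have a joint density proportional to~\cite{ZT}
\begin{equation}
\prod_n\lambda_n^{|N-M|}e^{-\lambda_n}\prod_{n<n'}(\lambda_n-\lambda_{n'})^2 .\label{eq:wishart}
\end{equation}
Note that $E(k)=S^2+|N-M|S$, where $S=k-(M-N)^+$ is the number of nonzero eigenvalues among the $k$ smallest. This is the exponent found for the MMSE receiver in~\cite{MN}.

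\subsection{Outage Upper Bound}

\begin{lemma}\label{lem:outUB}
For all $M$ and $N$, $P_{out}(\epsilon)\lessapprox\epsilon^{2d^*}$ as $\epsilon\to0$.
\end{lemma}

The eigenvectors are handled by a volume estimate. Given $1=a_1\ge\dots\ge a_M\ge\epsilon$, write
\[
a_n=\epsilon^{\alpha_n},\qquad k(s)=\#\{n:\alpha_n\le s\},\qquad \bar k(s)=k(s)-1 .
\]
Call a triple on $\C^M$ {\em admissible} if $|c|\le h$, $\|z\|\asymp\|h\|\asymp1$, and every monomial containing $w_n$ or $\bar w_n$ has a coefficient that is $O(a_n)$. Let $\mathcal G$ be the set of bounded $M\times M$ matrices $\bG$ with $\Phi_\bG\theta=0$ for some admissible $\theta$.

\begin{lemma}\label{lem:vol}
Let $M\ge2$, and let $t\in[0,1]$ be such that $\epsilon^t$ is a power of $8$. Then $|\mathcal G|\lessapprox\max\epsilon^{X(u,v)}$, where the maximum is over $u,v\ge0$ with $t_0=3u+2v\le t$, and
\begin{equation}
X(u,v)=(4M-5)u+(3M-5)v-\int_0^{t_0}\!2\bar k\,ds-\int_{2u}^{2u+2v}\!\!2\bar k\,ds-\int_{2u+2v}^{t_0}\!\bar k^2ds+\int_{t_0}^t\big(2M+1-D_{k(s)}\big)ds .\label{eq:X}
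\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:vol}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outUB}]
By monotonicity we may take $\epsilon$ to be a power of $8$. Let $a_n$ be the number $\max\{\epsilon,(1+\lambda_n/\epsilon^2)^{-1/2}\}$ rounded up to a power of $8$. In outage, write $\bY$ as a sum of $m$ matrices $\ul\bv\,\ul\bv^T$. Each of these vectors, and also $\be$, satisfies $\bv^H(\bI+\epsilon^{-2}\bH^H\bH)\bv\le4m+1$. Hence
\begin{equation}
|(\bU^H\bv)_n|\lesssim a_n .\label{eq:coord}
\end{equation}
Since $\tr\bY\ge2$, this forces $a_1\gtrsim1$, and we reset $a_1=1$. Then $k(s)\ge k_0$ for all $s\ge0$.

There are $\lessapprox1$ patterns $(a_n)$, so it suffices to consider one. It requires $\lambda_n\lesssim\epsilon^{2(1-\alpha_n)}$ whenever $\alpha_n<1$. Bounding each difference in~\eqref{eq:wishart} by the larger eigenvalue and integrating, we find that the pattern has probability
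\begin{equation}
\lesssim\epsilon^{\int_0^12E(k(s))ds}.\label{eq:pattern}
\end{equation}
This settles $M=1$, where $d^*=E(1)$. Let $M\ge2$.

Condition on the eigenvalues. By the QR decomposition there is an independent upper triangular $\bT$ such that $\bG=\bU\bT$ has i.i.d.\ Gaussian entries. With probability at least $1/2$, both $\bT$ and $\bT^{-1}$ are bounded. In that case~\eqref{eq:coord} also holds for the coordinates of $\bG^{-1}\bv=\bT^{-1}\bU^H\bv$, because $\bT^{-1}$ is upper triangular and $a_n$ is nonincreasing. The triple that represents $(\be,\bY)$ in the basis $\bG$ is then admissible. The conditional outage probability is therefore $\lesssim|\mathcal G|$.

Apply Lemma~\ref{lem:vol} with $t=\alpha_n$, where $n$ is the least index with $\phi(n)=0$. Such an index exists since $\phi(M)=0$. For $s<t$ the last integrand in~\eqref{eq:X} equals $\phi(k(s))$, and for $s\ge t$ we have $\phi(k(s))=0$. In the sum of $X(u,v)$ and the exponent in~\eqref{eq:pattern}, the interval $[t_0,1]$ thus contributes
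\begin{equation}
\int_{t_0}^1\big[2E(k(s))+\phi(k(s))\big]ds\ge2d^*(1-t_0).\label{eq:layer}
\end{equation}

It remains to show that the other terms contribute at least $2d^*t_0$. If $t_0>0$, then $\phi(k_0)>0$, which implies $\psi_f,\psi_c>0$. For $k\ge k_0$ we have $2E(k+1)-2E(k)\ge2k+2$. Hence the three functions $2E-2\bar k$, $2E-4\bar k$ and $2E-2\bar k-\bar k^2$ are nondecreasing in $k$, and we may replace $k(s)$ by $k_0$. The other terms are then at least
\[
3u\big[2E(k_0)+\psi_c\big]+2v\big[2E(k_0)+f\big],\qquad f=\psi_f-4(k_0-1).
\]
The first bracket is at least $2d^*$, and so is the second if $k_0=1$. For $k_0\ge3$,
\[
f-\tfrac14\phi(k_0)-\tfrac34\psi_c=\tfrac14(3k_0^2-9k_0+5)>0 ,
\]
which gives the same conclusion. For $k_0=2$ we have $E(k_0)=0$ and $f=(3M-13)/2$. This is at least $\phi(2)$ if $M\le13$, at least $\psi_c$ if $M\ge15$, and at least $2E(3)+\phi(3)=8$ if $M=14$. So both brackets are always at least $2d^*$.
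\end{proof}

\subsection{Outage Lower Bound}

Call $\bW\in\C^{M\times k}$ a {\em $\delta$-trap} if its singular values are $\asymp1$ and there is a bounded $\theta^0=(\bb,\bS)$ with
\begin{equation}
\bS\succeq\ul\bb\,\ul\bb^T,\qquad \|\Phi_\bW\theta^0\|\lesssim\delta,\qquad e^0_l\ge1.01\ \text{ for all $l$, where }\be^0=\bW\bb .
\end{equation}
A trap yields a feasible point with all signs wrong:
\begin{equation}
\bC=\ul\bW(\bS-\ul\bb\,\ul\bb^T)\ul\bW^T,\qquad x_l=-\sqrt{1-C_{ll}}=1-e_l^0+O(\delta).\label{eq:ref}
\end{equation}

Call $(\bW^*,\theta^*)$ a {\em regular pair} if it has the following properties.
\begin{itemize}
\item It is a $0$-trap with $\bS\succ\ul\bb\,\ul\bb^T$ and all $e_l^0>1.01$.
\item The two entries of $\be^0$ at each antenna are different.
\item Every row of $\bW^*$ is a regular point of $F_{\theta^*}$.
\item $\Phi_{\bW^*}$ has rank $\min(m,D_k-1)$.
\end{itemize}

\begin{lemma}\label{lem:trap}
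For small $\delta$ there are families of $\delta$-traps with the following measures.
\begin{enumerate}
\item[(a)] For $1\le k\le M$ a regular pair exists. Any fixed neighborhood of a regular pair contains $\delta$-traps of measure $\gtrsim\delta^{\phi(k)}$.
\item[(b)] For $k=1$ and $M\ge2$, there is a family of measure $\gtrsim\delta^{(3M-5)/2}$.
\item[(c)] For $M>k^2$, there is a family of measure $\gtrsim\delta^{(4M-k^2-4k)/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:trap}.
\end{proof}

\begin{lemma}\label{lem:outLB}
For all $M$ and $N$, $P_{out}(\epsilon)\gtrsim\epsilon^{2d^*}$ as $\epsilon\to0$.
\end{lemma}
\begin{proof}
If the inner minimum over $k$ in~\eqref{eq:d} equals $d^*$, choose a minimizing $k$ and family~(a). Otherwise take $k=k_0$, and note that $0<\min(\psi_f,\psi_c)<\phi(k_0)$. If $\psi_c\le\psi_f$, then $\psi_c<\phi(k_0)$ reads $2M>5k^2+5k-3$, and we choose family~(c). If $\psi_f<\psi_c$, the inequalities force $k=1$ and $M=4$, and we choose family~(b). For later use we record that
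\begin{equation}
M>k^2+2k\quad\text{whenever family (b) or (c) is chosen.}\label{eq:room}
\end{equation}
In every case the chosen family has measure $\gtrsim\delta^{2d^*-2E(k)}$.

Require the $M-k$ largest singular values of $\bH$ to lie in $[1,2]$. If $k>(M-N)^+$, require also $\sqrt{\lambda_k}\in[\delta,2\delta]$. By~\eqref{eq:wishart} this has probability $\gtrsim\delta^{2E(k)}$. The span $\mathcal K$ of the first $k$ columns of $\bU$ is independent of the eigenvalues, and is distributed as the span of a Gaussian matrix. So it is spanned by a member of the family with probability $\gtrsim\delta^{2d^*-2E(k)}$. On these events the point~\eqref{eq:ref} satisfies
\begin{equation}
\tr(\ul\bH\bY\ul\bH^T)\lesssim\delta^2 .\label{eq:refcost}
\end{equation}
Taking $\delta$ to be a small multiple of $\epsilon$ proves the lemma.
\end{proof}

\section{Error Probability Analysis}\label{sec:err}

\subsection{Error Upper Bound}

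\begin{lemma}\label{lem:errUB}
$P_{err}\lessapprox\rho^{-d^*}$.
\end{lemma}
\begin{proof}
We argue as in~\cite{JO}. Let $\epsilon=\rho^{-1/2}\log\rho$. By~\eqref{eq:small}, $P_{err}\le P_{out}(\epsilon)+\prob(2\|\bn\|>\epsilon)$. The last term decays faster than any power of $\rho$, and Lemma~\ref{lem:outUB} bounds the first.
\end{proof}

\subsection{Error Lower Bound}

\begin{lemma}\label{lem:errLB}
$P_{err}\gtrsim\rho^{-d^*}$. If $d^*>0$, this holds for every way of choosing among the minimizers.
\end{lemma}
\begin{proof}
Outage only says that a wrong point is competitive. We must show that with constant probability the noise makes the minimizer wrong. If the weak subspace contains a nonzero singular value, we push along it. If it is exactly the kernel of $\bH$, we deform the trap so that only wrong points fit the received signal.

Let $\epsilon=\rho^{-1/2}$ and $\delta=\kappa\epsilon$, where $\kappa$ is a small constant and $\epsilon\le\kappa$. Below, lower bounds on probabilities may depend on $\kappa$, but the terms $O(\cdot)$ do not. We use the value of $k$, the family and the singular value event from the proof of Lemma~\ref{lem:outLB}.

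{\em Case 1: $k>(M-N)^+$.} Let $\mathcal K$ be spanned by a trap. Let $\bu,\bv$ be the left and right singular vectors for $\sigma=\sqrt{\lambda_k}\in[\delta,2\delta]$. Given $\mathcal K$, the vector $\bv$ is uniform on its unit sphere. So with conditional probability $\gtrsim1$,
\[
\big\|\bv-\be^0/\|\be^0\|\big\|\le\kappa,\qquad \|\bn+\epsilon\bu\|\le\kappa^2\epsilon .
\]
By~\eqref{eq:J} and~\eqref{eq:refcost}, the point~\eqref{eq:ref} has $J\le-2\epsilon\sigma\langle\bv,\be^0\rangle+O(\kappa^2\epsilon^2)$. By~\eqref{eq:small}, any minimizer has $J\ge-2\epsilon\sigma\langle\bv,\be\rangle-O(\kappa^2\epsilon^2)$. Hence
\[
\langle\be^0,\be\rangle\ge\|\be^0\|^2-O(\kappa).
\]
If all $e_l\le1$, the left side is at most $\|\be^0\|^2/1.01$, which is impossible for small $\kappa$. So every minimizer has a negative coordinate $x_l$.

{\em Case 2: $k=M-N$ and $d^*>0$.} For each trap $(\bW,\theta^0)$ we first find a unit vector $\bnu\in\R^m$ with $\|\bnu^T\Phi_\bW\|=O(\delta)$.

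In families (b) and (c), the functions $\re F_\theta$ form a space of dimension $k^2+2k$. By~\eqref{eq:room} their values at the $M$ rows obey a linear relation. This gives $\bnu^T\Phi_\bW=0$, with $\bnu$ having two equal entries at each antenna.

In family (a) we have $\phi(k)>0$. So $\Phi_\bW$ is uniformly injective, and not surjective, on a fixed complement of $\theta^*$. Take $\bnu$ orthogonal to the image of this complement and continuous in $\bW$. Since $\Phi_\bW\theta^0=O(\delta)$, this $\bnu$ has the required property.

Choose an antenna $j$ at which $\bnu$ has norm $\gtrsim1$, and let $\mathcal J$ be its two real coordinates. Put $\bx^0=\one-\be^0$. Let $\bt$ have entries $t_l=-e^0_l/x^0_l$ on $\mathcal J$ and zero elsewhere. In family (a) we keep $j$ fixed and arrange that
\begin{equation}
|\langle\bnu,\bt\rangle|\gtrsim1 .\label{eq:nut}
\end{equation}
This is possible because the two entries of $\be^0$ on $\mathcal J$ differ, so the ratio of the two nonzero entries of $\bt$ changes when $\theta^*$ is rescaled. We rescale $\theta^*$ slightly if necessary and shrink the neighborhood.

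Let $\tilde\bW$ be $\bW$ with row $j$ multiplied by $1+\epsilon$. These matrices have at least $1/M$ times the measure of the family. So with probability $\gtrsim\epsilon^{2d^*}$, the kernel of $\bH$ is spanned by some $\tilde\bW$ and $\|\bn-\epsilon\bH\bt\|\le\delta$. For bounded $\theta=(\bb,\bS)$ consider
\begin{equation}
\be=\tilde\bW\bb-\epsilon\bt,\qquad \bC=\ul{\tilde\bW}(\bS-\ul\bb\,\ul\bb^T)\ul{\tilde\bW}^T,\qquad \bx=\one-\be .\label{eq:form}
\end{equation}
Expanding in $\epsilon$, and using $e_l+t_lx_l=1-x_l/x_l^0$ on $\mathcal J$, gives
\begin{equation}
C_{ll}+x_l^2-1=\begin{cases}(1+\epsilon)^2(\Phi_\bW\theta)_l+2\epsilon(1-x_l/x_l^0)+O(\epsilon^2),& l\in\mathcal J,\\ (\Phi_\bW\theta)_l,& l\notin\mathcal J.\end{cases}\label{eq:res}
\end{equation}
For $\theta=\theta^0$ the right side is $O(\delta)$. Correcting $\bx$ as in~\eqref{eq:ref} then gives a feasible point at which the objective~\eqref{eq:sdr} is $O(\delta^2)$.

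Every minimizer therefore has $\|\bn+\bH\be\|=O(\delta)$ and $\tr(\ul\bH\bC\ul\bH^T)=O(\delta^2)$. So it lies within $O(\delta)$ of a point~\eqref{eq:form}, for which~\eqref{eq:res} must be $O(\delta)$. Consequently $\Phi_\bW\theta=O(\epsilon)$, and pairing~\eqref{eq:res} with $\bnu$ gives
\begin{equation}
\sum_{l\in\mathcal J}\nu_l(1-x_l/x_l^0)=O(\kappa).\label{eq:stress}
\end{equation}

Suppose that all $x_l\ge0$. In families (b) and (c), the two $\nu_l$ are equal and both parentheses are at least $1$, which contradicts~\eqref{eq:stress}. In family (a), $\Phi_\bW\theta=O(\epsilon)$ gives $\theta=\zeta\theta^0+O(\epsilon)$ for a real $\zeta$, and $x_l\ge0$ gives $\zeta\le1/1.01+O(\epsilon)$. The left side of~\eqref{eq:stress} is then $(1-\zeta)\langle\bnu,\bt\rangle+O(\epsilon)$, which contradicts~\eqref{eq:nut}. So every minimizer has a negative coordinate.

{\em Case 3: $d^*=0$.} Here $k=M-N$ and $\phi(k)=0$, so $\Phi_{\bW^*}$ is surjective. With probability $\gtrsim1$, the kernel of $\bH$ is spanned by some $\bW$ near $\bW^*$, and $\bn=\bH\bt$ with $\bt$ small. By the implicit function theorem there is a $\theta$ near $\theta^*$ for which $\be=\bW\bb-\bt$ and $\bC=\ul\bW(\bS-\ul\bb\,\ul\bb^T)\ul\bW^T$ are feasible. This point has objective zero and all signs wrong.
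\end{proof}

Lemmas~\ref{lem:errUB} and~\ref{lem:errLB} together give the main result.

\begin{theorem}\label{th:main}
For 4-QAM over the i.i.d.\ complex Rayleigh channel with any $M$ and $N$, the SDR receiver satisfies
\[
\rho^{-d^*}\lesssim P_{err}\lesssim\rho^{-d^*}(\log\rho)^{O(1)} ,
\]
with $d^*$ given by~\eqref{eq:d}. In particular, its diversity is $d^*$.
\end{theorem}

\begin{corollary}
Let $M\ge2$. Then $d^*\le N-1$, and $d^*=0$ if and only if $r=M-N>0$ and $2M+1\le r(2r+3)$. For $N\ge M$,
\begin{equation}
d^*=N-\max\Big\{1,\frac{M+1}{4},\frac{2M-1}{6}\Big\},\label{eq:closed}
\end{equation}
except that $d^*=4$ for $M=N=6$ and $d^*=9/2$ for $M=N=7$.
\end{corollary}
\begin{proof}
The first two claims follow from the terms of~\eqref{eq:d} with $k=k_0$. For $N\ge M$, the terms with $k=1$ give~\eqref{eq:closed}. For $k\ge2$, the inequality $\phi(k)\ge\frac23(2M+1-D_k)$ yields
\[
E(k)+\tfrac12\phi(k)-E(1)-\tfrac12\psi_c\ge\tfrac13k^2-k+\tfrac16+(k-1)(N-M).
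\]
This is positive unless $k=2$ and $N=M$. In that case the term equals $4+\frac12(2M-13)^+$, which is below~\eqref{eq:closed} only for $M=6,7$.
\end{proof}

Table~\ref{tab} lists some values. Apart from the two exceptions, the loss $N-d^*$ does not depend on $N$ once $N\ge M$. Additional receive antennas therefore do not remove it.

\begin{table}[h]
\centering
\caption{SDR diversity under 4-QAM, from~\eqref{eq:d}}\label{tab}
\begin{tabular}{c|ccccccc}
$M$&2&3&4&5&6&7&8\\\hline
$N=M-1$&0&1&7/4&2&2&5/2&7/2\\
$N=M$&1&2&11/4&7/2&4&9/2&11/2\\
$N=M+1$&2&3&15/4&9/2&31/6&35/6&13/2
\end{tabular}
\end{table}

\begin{remark}
The proof of Lemma~\ref{lem:outUB} uses the wrong sign only through $\tr\bY\gtrsim1$. Diversity at least $d^*$ is thus achieved by any rounding rule that is correct near the transmitted rank-one matrix, such as dominant eigenvector rounding. The converse is proved only for sign rounding.
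\end{remark}

\section{Real-Valued Channel}\label{sec:real}

We now return to the model of Theorem~\ref{th:JO}. It has one constraint per antenna, so folds and cusps do not arise.

\begin{theorem}\label{th:real}
Let $\bH$ be real i.i.d.\ Gaussian and $\bs\in\{\pm1\}^M$. Put $r=M-N$ and $\Omega=M-r(r+3)/2$. The SDR diversity is
\begin{equation}
d=\begin{cases}N/2,& r\le0,\\ \Omega/2,& r>0\text{ and }\Omega>r,\\ (\Omega+1)^+/2,& r>0\text{ and }\Omega\le r .\end{cases}
\end{equation}
\end{theorem}

For $r>0$, the lower bound of~\cite{JO} is thus tight when $\Omega>r$, and is short by $1/2$ when $0\le\Omega\le r$.

\begin{proof}
Now $m=M$, $F_\theta(w)=w\bS w^T-2w\bb$ and $D_k=k(k+3)/2$. Set $\phi(k)=(M+1-D_k)^+$. The nonzero eigenvalues have a density proportional to $\prod\lambda_n^{(|N-M|-1)/2}e^{-\lambda_n/2}\prod|\lambda_n-\lambda_{n'}|$, so the exponent $2E(k)$ is replaced by $E(k)$ throughout. We claim that
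\begin{equation}
2d=\min_{k_0\le k\le M}\big[E(k)+\phi(k)\big].\label{eq:real}
\end{equation}

For the error upper bound, let $\|\bb\|\asymp1$. Along the ray through a unit vector $w$, the function $F_\theta$ is a quadratic with discriminant $4(w\bb)^2$. So $|F_\theta|\le\delta$ on a set of length $O(\delta/|w\bb|)$. Integrating over $w$ shows that the bounded rows with $|F_\theta|\le\delta$ have measure $\lessapprox\delta$. The counting argument leading to~\eqref{eq:generic} therefore applies to all admissible pairs, and gives $|\mathcal G|\lessapprox\epsilon^{\int_0^t(M+1-D_{k(s)})ds}$. The proofs of Lemmas~\ref{lem:outUB} and~\ref{lem:errUB} go through with $t_0=0$ in~\eqref{eq:layer}.

For the error lower bound take $\bS=\frac34\bI$ and $\bb=(\frac34,0,\dots,0)^T$. The zero set of $F_\theta$ is the sphere $\|w\|^2=2w_1$, and all its points are regular. The only functions $F_{\theta'}$ that vanish on this sphere near $(2,0,\dots,0)$ are multiples of $F_\theta$. Generic rows chosen there give a matrix $\bW^*$ of full column rank, with $\operatorname{rank}\Phi_{\bW^*}=\min(m,D_k-1)$ and all $e_l^0$ near $3/2$. The volume argument for Lemma~\ref{lem:trap}(a) and the proof of Lemma~\ref{lem:errLB} now apply. In Case~2 the set $\mathcal J$ has one element, so~\eqref{eq:stress} is contradictory without~\eqref{eq:nut}. This proves~\eqref{eq:real}.

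Finally, the bracket in~\eqref{eq:real} is at least $M+1+k(k-2r-3)/2$. For $r\le0$ this bound is least at $k=1$, where it is attained and equals $N$. For $r>0$ it is at least $\Omega$, and the term $k=r+1$ equals $\Omega$ if $\Omega>r$. If $\Omega\le r$, every $k>r$ gives at least $r+1$, while $k=r$ gives $(\Omega+1)^+$.
\end{proof}

\section{Conclusion}

This paper determines the diversity of the SDR receiver in the two cases left open in~\cite{JO}: 4-QAM over the complex Rayleigh channel, and binary signaling over the underdetermined real channel. In both, the diversity is the cost of a number of weak eigenvalues plus the cost of aligning their eigenvectors. In the complex channel with $N\ge M\ge8$ the cheapest alignment is a cusp, and the diversity is $N-(2M-1)/6$. Rounding rules that reuse the received signal, and larger constellations, are not covered by the converse.

\appendix

\subsection{Proof of Lemma~\ref{lem:vol}}\label{app:vol}

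We use two elementary sublevel estimates on bounded domains (cf.~\cite{CCW}).
\begin{itemize}
\item[(S1)] Suppose that on a ball of fixed radius around each point, some directional derivative of $f$ of order $0$, $1$ or $2$ has modulus $\gtrsim1$. Integrating along lines gives $|\{|f|\le y\}|\lesssim y^{1/2}$. Hence $\int\min(1,y|f|^{-1/2})\lessapprox y$.
\item[(S2)] Let $f$ be a quadratic polynomial in two real variables, with bounded coefficients and Hessian determinant $\mathsf d\ne0$. Then $|\{|f|\le y\}|\lessapprox y|\mathsf d|^{-1/2}$. To see this, reduce $f$ to $\pm(u_1^2+u_2^2)$ or $u_1u_2$, plus a constant.
\end{itemize}

Let $\delta=\epsilon^t$. We may assume that $\delta$ is small, since otherwise the claim is trivial. Replace $a_n$ by $\max(a_n,\delta)$. Some coefficient of $z$ is $\asymp1$, and its index has $a_n\asymp1$. After exchanging two columns we may take this index to be $1$. In the coordinates $(z,\xi)$, with $\xi=(w_2,\dots,w_M)$, write
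\begin{equation}
h=h_0|z|^2+2\re\big(\bar zh_1(\xi)\big)+h_2(\xi),\qquad c=c_0z^2+2zc_1(\xi)+c_2(\xi).
\end{equation}
The coefficients involving $w_n$ are still $O(a_n)$. Let $\gamma$ be a sufficiently small constant.

\subsubsection{Triples with $\|h_2\|\ge\gamma$}

We first show that for any bounded triple with $\|h_2\|\gtrsim1$,
\begin{equation}
|\{w\text{ bounded}:|F_\theta(w)|\lesssim\delta\}|\lessapprox\delta^2 .\label{eq:row}
\end{equation}
The rows with $|z|\lesssim\delta$ have measure $O(\delta^2)$. Divide the others into dyadic shells $|z|\asymp\varrho_0$. In one shell write $z=\varrho e^{\ii\chi}$ and $\xi=z\xi'/\varrho_0$. Then $\xi'$ is bounded, the volume element is $\lesssim d\varrho\,d\chi\,d\xi'$, and
\[
F_\theta/z=\varrho\,\Psi(\chi,\xi')/\varrho_0^2-1,\qquad \Psi=e^{-\ii\chi}\big[h(\varrho_0,\xi')+\ii\im\big(e^{2\ii\chi}c(\varrho_0,\xi')\big)\big].
\]
The real part confines $\varrho$ to length $O(\delta)$. The imaginary part gives $\im\Psi=O(\delta)$. Choose a unit vector $\omega$ with $|h_2(\omega)|\gtrsim1$. On complex lines parallel to $\omega$, the function $\im\Psi$ is a quadratic with Hessian determinant
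\[
4\big(h_2(\omega)^2\sin^2\chi-|c_2(\omega)|^2\cos^2\chi\big).
\]
Applying (S2) on these lines and (S1) in $\chi$ proves~\eqref{eq:row}.

If $\Phi_\bG\theta=0$, then $\|\Phi_\bG\theta'\|\lesssim\delta$ for all $\theta'$ within $\delta$ of the segment $[\theta,2\theta]$. These $\theta'$ have volume $\gtrsim\delta^{D_M-1}$, and each satisfies~\eqref{eq:row}. Exactly $D_n-D_{n-1}$ real coefficients have largest index $n$, so they all lie in one box of volume $\lesssim\prod_na_n^{D_n-D_{n-1}}$. By Fubini's theorem, this part of $\mathcal G$ has measure
\begin{equation}
\lessapprox\delta^{m+1}\prod_n(a_n/\delta)^{D_n-D_{n-1}}=\epsilon^{X(0,0)} .\label{eq:generic}
\end{equation}

\subsubsection{Triples with $\|h_2\|<\gamma$}

The inequality $|c|\le h$ gives $h_1,c_1,c_2=O(\sqrt\gamma)$ and $|c_0|\le h_0$. Hence $h_0\asymp1$. Multiplying $\theta$ by $h_0$ makes $h_0=1$, and we call such a triple {\em normalized}. Its distance from the cusp is described by
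\[
A=(1-2\re c_0,\,h_1,\,h_2),\qquad B=(\im c_0,\,c_1,\,c_2).
\]
Its {\em scale} $\eta$ is the least power of $2$ in $[\delta^{1/3},1]$ with $\|(A/\eta^2,B/\eta^3)\|\le3$. There are $\lessapprox1$ scales. We fix one and put $\hat\delta=\delta/\eta^3$.

Let $\mathcal T$ be the slightly larger set of normalized triples defined by the following conditions. The first coefficient of $z$ is $\asymp1$, and the coefficient bounds $O(a_n)$ hold. Also $|c_0|\le1.1$ and $h_1,h_2,c_1,c_2=O(\sqrt\gamma)$. Finally $\|(A/\eta^2,B/\eta^3)\|$ is at most $4$, and is at least $1/4$ unless $\hat\delta=1$. Volume on $\mathcal T$ is taken in the coefficients of $z,c_0,h_1,c_1,h_2,c_2$.

For $\theta\in\mathcal T$ we have $F_\theta=|z|^2+\ii\im(c_0z^2)-z+O(\sqrt\gamma)$ in $C^1$ on bounded sets. So if $|F_\theta|$ is small, then either $|z|\le1/20$ or $|z|\ge1/2$. Call a row {\em inner} if $|z|\le1/10$ and {\em outer} otherwise. Let $\mathcal S_\theta$ consist of the bounded outer rows with $|F_\theta|\lesssim\delta$ and the bounded inner rows with $|F_\theta|\lesssim\delta/\eta$.

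\begin{lemma}\label{lem:rows}
For $\theta\in\mathcal T$, the outer rows of $\mathcal S_\theta$ have $z=1+O(\eta)$. Moreover, one can assign to each $\theta\in\mathcal T$ a power of two $\mu\in[\hat\delta^{1/2},1]$ such that:
\begin{enumerate}
\item[(i)] $|\mathcal S_\theta|\lessapprox\delta^2/(\eta^2\mu)$.
\item[(ii)] Outside a subset of measure $\lessapprox\delta^2/\eta^2$, the rows of $\mathcal S_\theta$ are outer, and their values of $z$ lie in a disc of radius $O(\eta\mu^{2/3})$.
\item[(iii)] The triples with a given $\mu$ have volume $O(V_\mu)$, where
\[
V_\mu=\eta^5\mu^2\prod_{n\ge2}a_n^2\,\min(a_n,\eta^2)^2\,\min(a_n,\eta^2\mu^2)^{2n-3}\,\min(a_n,\eta^3\mu^2)^{2n}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rows}.
\end{proof}

Near a cusp or a fold, one exact solution is accompanied by unusually many approximate ones, and we must count them. Let $\Phi_\bG\theta=0$ with $\theta$ of scale $\eta$, and let $z_j$ be the value of $z$ at row $j$. Define
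\[
\big(\Delta(\bG,\theta),\,z_*\big)=\begin{cases}(\eta,\ 1)&\text{if some row is inner,}\\ \big(\eta\hat\delta^{1/2}+\max_{j,j'}|z_j-z_{j'}|,\ z_1\big)&\text{otherwise.}\end{cases}
\]
Then $\eta\hat\delta^{1/2}\le\Delta\lesssim\eta$, and all outer rows have $z_j=z_*+O(\Delta)$. Consider the triples
\begin{equation}
\theta'=\theta+\Big(\beta z+\ell(\xi),\;\;\re\big(\bar z\ell(\xi)\big)+\dot h,\;\;\beta'z^2+z\ell(\xi)+\dot c\Big).\label{eq:move}
\end{equation}
Here $\ell$ is a linear form with $|\ell_n|\le\gamma\min(a_n,\delta/\eta)$. The forms $\dot h,\dot c$ have norm at most $\gamma\delta$ and no $|z|^2$ or $z^2$ term. The complex numbers $\beta,\beta'$ satisfy
\[
|\beta|,|\beta'|\le\gamma\delta/\Delta,\qquad |\ii\im(\beta'z_*^2)-\beta z_*|\le\gamma\delta .
\]
These triples lie in a hyperplane transversal to the ray through $\theta$. Before and after normalization, they have volume $\gtrsim V/\Delta^2$, where
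\[
V=\delta^{D_M-1}\prod_{n\ge2}\min(a_n/\delta,1/\eta)^2 .
\]

At the rows of $\bG$,
\[
F_{\theta'}=\big[\ii\im(\beta'z^2)-\beta z\big]+\re\big((\bar z-1)\ell\big)+\ii\im\big((z-1)\ell\big)+O(\delta).
\]
This is $O(\delta)$ at outer rows and $O(\delta/\eta)$ at inner rows.

We check that the normalized $\theta'=(z',h',c')$ lies in $\mathcal T$. We have $\beta,\beta',\ell=O(\gamma\eta^2\hat\delta^{1/2})$ and $2c_0=1+O(\eta^2)$. Since $z_*=1+O(\eta)$, also $\im(\beta'-\beta)=O(\gamma\eta^3)$. Hence, coefficientwise and before normalization,
\[
h'=h(z',\xi)+O(\gamma\eta^2),\qquad c'=c(z',\xi)+\re(\beta'-\beta)\,z'^2+O(\gamma\eta^3).
\]
The normalizing factor is $|1+\beta|^{-2}$. So $(A/\eta^2,B/\eta^3)$ moves by $O(\gamma)$. By minimality of $\eta$, its norm was above $3/8$ unless $\hat\delta=1$. Thus $\theta'\in\mathcal T$. Each $z_j$ moves by $O(\gamma\eta^2\hat\delta^{1/2})$, so the rows keep their types and $\Delta(\bG,\theta')\asymp\Delta(\bG,\theta)$. We conclude that
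\begin{equation}
\int_{\mathcal T}\Delta(\bG,\theta')^2\;\mathbb I\{\text{all rows of $\bG$ lie in }\mathcal S_{\theta'}\}\,d\theta'\gtrsim V .\label{eq:fub}
\end{equation}

Now fix $\theta'$ and integrate over $\bG$. If all rows lie in the disc of Lemma~\ref{lem:rows}(ii), then $\Delta^2\lesssim\eta^2\mu^{4/3}\le\eta^2\mu$. Otherwise $\Delta^2\lesssim\eta^2$, and one row lies in the exceptional set, which gains a factor $\mu$ over~(i). So by~\eqref{eq:fub} this part of $\mathcal G$ has measure $\lessapprox$ the maximum over $\mu$ of
\[
\eta^2\mu\Big(\frac{\delta^2}{\eta^2\mu}\Big)^M\frac{V_\mu}{V}.
\]
Put $\eta=\epsilon^u$ and $\mu=\epsilon^v$, so that $t_0=3u+2v\le t$. For $s_1\le s_2\le t$, the ratio $\min(a_n,\epsilon^{s_1})/\min(a_n,\epsilon^{s_2})$ equals $\epsilon^{-\int_{s_1}^{s_2}\mathbb I\{\alpha_n\le s\}ds}$. The exponent of $\epsilon$ in the last display is therefore
\[
(4M-5)u+(3M-5)v+(2M-4)(t-t_0)-\int_0^t2\bar k-\int_{2u}^{t-u}2\bar k-\int_{2u+2v}^t\bar k^2-\int_{t_0}^t(\bar k^2+3\bar k).
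\]
Since $\bar k$ is nondecreasing, $\int_{2u+2v}^{t-u}\bar k\le\int_{t_0}^t\bar k$. Together with $D_k=2\bar k^2+7\bar k+5$, this shows that the exponent is at least $X(u,v)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:rows}}\label{app:rows}

On the inner disc, for fixed $\xi$, the derivative of $F_\theta$ in $z$ is within $1/2$ of minus the identity. So the inner rows of $\mathcal S_\theta$ have measure $O(\delta^2/\eta^2)$.

For outer rows, rename $\xi/z$ as $\xi$ and use the coordinates $(x,\tau,\xi)$ of~\eqref{eq:line}. They are bounded and have Jacobian $\asymp1$. Membership in $\mathcal S_\theta$ gives $x=h(1,\xi)+O(\delta)$ and $p(\tau)=O(\delta)$. In~\eqref{eq:p} we have $h\asymp1$, $h=1+O(\eta^2)$, $h-2\re c=O(\eta^2)$ and $\im c=O(\eta^3)$. So $\tau=O(\eta)$ and $z=1+O(\eta)$.

Put $\tau=\eta\sigma$ and $q(\sigma,\xi)=p/\eta^3$. The outer rows of $\mathcal S_\theta$ have measure
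\[
\lesssim\delta\eta\,|\mathcal Q|=(\delta^2/\eta^2)\,|\mathcal Q|/\hat\delta,\qquad \mathcal Q=\{(\sigma,\xi)\text{ bounded}:|q|\lesssim\hat\delta\}.
\]
Whenever $|\mathcal Q|\lessapprox\hat\delta$ we take $\mu=1$, and (i)--(iii) are immediate. In particular we may assume that $\hat\delta$ is small.

Write $A/\eta^2=(A_0,\hat h_1,\hat h_2)$ and $B/\eta^3=(B_0,\hat c_1,\hat c_2)$. With $\pi_1=\sigma(1+\eta^2\sigma^2)$ and $\pi_2=(1+\ii\eta\sigma)^2$, we have $q=q_0+q_1+q_2$, where
\[
q_0=\sigma^3+\eta^2B_0\sigma^2+A_0\sigma-B_0,\qquad q_1=2\re\big(\pi_1\hat h_1(\xi)+\ii\pi_2\hat c_1(\xi)\big),\qquad q_2=\pi_1\hat h_2(\xi)-\im\big(\pi_2\hat c_2(\xi)\big).
\]
The Wronskian $\pi_1'\pi_2-\pi_1\pi_2'=\pi_2(1+\eta^2\sigma^2-2\ii\eta\sigma)$ never vanishes. The parameter $\eta\in[0,1]$ and the rescaled coefficients range over a compact set on which the latter are not all zero. It suffices to treat a neighborhood of each point of this set. There are four kinds of points.

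{\em 1) $(\hat h_2,\hat c_2)\ne0$.} On complex lines parallel to a unit vector $\omega$, the Hessian determinant of $q$ in $\xi$ is
\begin{equation}
4(1+\eta^2\sigma^2)^2\big(\sigma^2\hat h_2(\omega)^2-|\hat c_2(\omega)|^2\big).\label{eq:hess}
\end{equation}
For a suitable $\omega$, (S2) and (S1) give $|\mathcal Q|\lessapprox\hat\delta$ throughout a neighborhood.

{\em 2) $q_2=0$ and $(\hat h_1,\hat c_1)\ne0$.} The Wronskian shows that $\partial_\sigma\nabla_\xi q\ne0$ wherever $\nabla_\xi q=0$. As $\nabla_\xi^2q=0$, every critical point of $q$ is a nondegenerate saddle in $\sigma$ and one real coordinate of $\xi$. By the Morse lemma with parameters~\cite[App.~C.6]{Hor}, in these two variables $q$ is locally $u_1u_2$ plus a constant, in coordinates that depend smoothly on all other variables and parameters. Near noncritical points the sublevel set has measure $O(\hat\delta)$. Again $|\mathcal Q|\lessapprox\hat\delta$ throughout a neighborhood.

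{\em 3) $q_1=q_2=0$ and the real roots of $q_0$ are simple.} Then $|\mathcal Q|\lesssim\hat\delta$ throughout a neighborhood.

{\em 4) $q_1=q_2=0$ and $q_0$ has a multiple root $\sigma_*$.} Here $\sigma_*\ne0$, since otherwise $A_0=B_0=0$. The equations $q_0=q_0'=0$ give $B_0=-2\sigma_*^3/(1+\eta^2\sigma_*^2)$, and so $|q_0''(\sigma_*)|\ge2|\sigma_*|$. Fix a small interval $I$ around $\sigma_*$. For nearby parameters, $|\partial_\sigma^2q|\asymp1$ on $I$, and the part of $\mathcal Q$ with $\sigma\notin I$ has measure $O(\hat\delta)$. That part and the inner rows form the exceptional set in~(ii). Let $\mathcal Q_I$ be the remaining part of $\mathcal Q$.

Let $\sigma_0$ be the critical point of $q_0$ in $I$, and define
\[
L_0=q_1(\sigma_0,\cdot),\qquad L_1=\partial_\sigma q_1(\sigma_0,\cdot),\qquad Q=q_2(\sigma_0,\cdot),\qquad \Gamma^*=q_0(\sigma_0)+L_0+Q-\frac{L_1^2}{2q_0''(\sigma_0)},
\]
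\[
R^2=\max\big\{\hat\delta,\ |q_0(\sigma_0)|,\ \|L_0\|,\ \|L_1\|^2,\ \|Q\|\big\}.
\]
Shrinking the neighborhood makes $R$ as small as we wish. Let $\mu$ be the least power of two with
\[
\mu^2\ge\max\{\hat\delta,\ R^3,\ \|\Gamma^*\|\}.
\]

The Wronskian gives $\|(\hat h_1,\hat c_1)\|\lesssim R$. Since $|\sigma_0|\asymp1$, we also have $\|(\hat h_2,\hat c_2)\|\asymp\|Q\|$. Hence $\sigma=\sigma_0+O(R)$ on $\mathcal Q_I$, and the corresponding rows have $x=1+O(\eta R)$. As $R\le\mu^{2/3}$, this proves~(ii).

For (i) we need $|\mathcal Q_I|\lessapprox\hat\delta/\mu$. The polynomial $R^{-2}q(\sigma_0+Rs,\xi)$ in $(s,\xi)$ equals
\[
\tfrac12q_0''(\sigma_0)s^2+sL_1/R+\big(q_0(\sigma_0)+L_0+Q\big)/R^2,
\]
up to coefficients of size $O(R)$. By the implicit function theorem, the critical value $\Gamma(\xi)$ of $q(\cdot,\xi)$ on $I$ therefore satisfies $\Gamma=\Gamma^*+O(R^3)$ in $C^2$. For fixed $\xi$, the section of $\mathcal Q_I$ has length
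\[
\lesssim\min\big(\hat\delta^{1/2},\ \hat\delta|\Gamma(\xi)|^{-1/2}\big).
\]
Let $K$ be a large constant. We distinguish three possibilities.
\begin{itemize}
\item If $\hat\delta\ge\max(R^3,\|\Gamma^*\|)$, then $\mu\asymp\hat\delta^{1/2}$ and the first bound suffices.
\item If not, and $\|\Gamma^*\|\ge KR^3$, then $\mu^2\asymp\|\Gamma^*\|$. Now (S1) applies to $\Gamma/\mu^2$ and gives the claim.
\item Otherwise $\hat\delta,\|\Gamma^*\|\le KR^3$ and $\mu\asymp R^{3/2}$. For small $R$, the definitions of $R$ and $\Gamma^*$ force $\|Q\|\asymp R^2$. For a suitable $\omega$, the modulus of~\eqref{eq:hess} on $I$ is then $\gtrsim R^4|f(\sigma)|$, with $f$ affine and $\|f\|\asymp1$. Integrating (S2) over $|\sigma-\sigma_0|\lesssim R$ gives $|\mathcal Q_I|\lessapprox\hat\delta R^{-2}R^{1/2}\asymp\hat\delta/\mu$.
\end{itemize}

For (iii), we use $\|\Gamma^*\|\le\mu^2$ one degree at a time. The derivative of $q_0(\sigma_0)$ in $A_0$ is $\sigma_0$, so $(A_0,B_0)$ is confined to area $O(\mu^2)$, and $c_0$ to area $O(\eta^5\mu^2)$. The form $h_1$ has norm $O(\eta^2)$. Given $c_0$ and $h_1$, the linear part of $\Gamma^*$ determines $c_1$ to within $O(\eta^3\mu^2)$. The quadratic part then determines $h_2$ and $c_2$ to within $O(\eta^2\mu^2)$ and $O(\eta^3\mu^2)$. The forms $z,h_1,h_2,c_1,c_2$ have respectively $2,\,2,\,2n-3,\,2,\,2n-2$ real coefficients with largest index $n$, each of which is also $O(a_n)$. The product of the ranges is $O(V_\mu)$. \hfill$\square$

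\subsection{Proof of Lemma~\ref{lem:trap}}\label{app:trap}

Suppose that a bounded triple satisfies $F(w^{(j)})=O(\delta)$ for all $j$, and
\begin{equation}
|c-\tfrac9{16}z^2|\le h-\tfrac9{16}|z|^2,\qquad |z(w^{(j)})-1|\le\tfrac1{20}.\label{eq:suff}
\end{equation}
Then $9/2$ times this triple can serve as $\theta^0$. Indeed, it satisfies~\eqref{eq:psd}, and the entry of $\be^0$ at antenna $j$ is $\frac98(1+\ii)z(w^{(j)})$. Both real coordinates of this number exceed $1.04$, and they differ if $\im z(w^{(j)})\ne0$.

We also note a fact for $k=1$. If the arguments of two nonzero rows do not differ by a multiple of $\pi/2$, then $\Phi_\bW$ has rank at least $4$. This is because the coefficient of $z$ controls the two values of $\re F$, and the coefficient of $c$ then controls the two values of $\im F$.

\subsubsection{Regular traps}

Let $(\bW^*,\theta^*)$ be a regular pair. For each $\theta$ near $\theta^*$, the nearby $\bW$ with $\|\Phi_\bW\theta\|\le\delta$ have measure $\gtrsim\delta^m$, because the rows are regular points. For each nearby $\bW$, the corresponding $\theta$ have measure $\lesssim\delta^{\min(m,D_k-1)}$, by the rank condition. Fubini's theorem gives traps of measure $\gtrsim\delta^{\phi(k)}$. It remains to construct a regular pair.

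For $k=1$ take the triple $(w,|w|^2,c_0w^2)$ with $c_0$ real and slightly above $1/2$. The polynomial~\eqref{eq:p} has the simple roots $\pm\sqrt{2c_0-1}$. Place the rows at these two zeros, using both if $M\ge2$.

For $k\ge2$ take $\theta_1=\big(w_1,\|w\|^2,(w_1^2+\ii w_2^2)/4\big)$, which satisfies the first inequality of~\eqref{eq:suff} strictly. Let $\mathcal Z$ be its zero set. With $\tau=\tan\chi$, the equation $p=0$ reads $h\tan\chi=\im(e^{2\ii\chi}c)$. Since $|c|\le h/4$, it has exactly one root, and that root is simple. So $\mathcal Z\setminus\{0\}$ is a connected analytic manifold of regular points, parametrized by $\xi/z\in\C^{k-1}$. It contains $(1,0,\dots,0)$. At the origin, $\mathcal Z$ is smooth with tangent space $\{w_1=0\}$.

The only real polynomials of degree at most two that vanish on $\mathcal Z$ are the combinations of $\re F_{\theta_1}$ and $\im F_{\theta_1}$. To see this, write $w_2=a+\ii b$. The two equations express $a^2$ and $b^2$ through the other variables, and both are positive when those variables are near $w_1=1/2$, $w_3=\dots=w_k=0$. Subtract a combination that removes the terms $a^2$ and $b^2$. The remainder is affine in each of $a$ and $b$. It vanishes at all four points $(\pm a,\pm b)$ for an open set of the other variables, so it is zero.

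It follows that on $\mathcal Z$ the three function spaces
\[
\{h-\re z\},\qquad\{\im c\},\qquad\{h+\beta\im w_1:\beta\in\R\}
\]
have dimensions $k^2+2k-1$, $k^2+k$ and $k^2+1$. Choose $M'=\min(M,k^2+k)$ generic rows in $\mathcal Z\setminus\{0\}$. By analyticity, evaluation at these rows has maximal rank on all three spaces. Since $\re F$ does not involve $c$, the map $\Phi$ is block triangular and has rank $2M'$.

If $M>M'$, we add rows one at a time. Let $\mathcal L$ be a complement of $\theta_1$ in the current kernel of $\Phi$. The restriction of $z$ to $\{w_1=0\}$ is injective on $\mathcal L$. Indeed, if it vanishes, we subtract a multiple of $\theta_1$ to get $z=\ii\beta w_1$. Then the third space gives $h=0$ and $\beta=0$, and the second gives $c=0$. Two complex linear forms that are independent over $\R$ take $\R$-independent values at some point. So there is an $\omega$ with $\omega_1=0$ for which $\theta\mapsto z(\omega)$ has rank $\min(2,\dim\mathcal L)$ on $\mathcal L$. At a point $s\omega+O(s^2)$ of $\mathcal Z$ we have $F_\theta=-sz(\omega)+O(s^2)$. For small $s\neq0$, adding this row raises the rank of $\Phi$ by $\min(2,\dim\mathcal L)$.

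Thus the rank $\min(m,D_k-1)$ is attained on $(\mathcal Z\setminus\{0\})^M$. By analyticity it is attained on a dense open subset. The same is true of the conditions $\operatorname{rank}\bW=k$ and $\im z(w^{(j)})\ne0$. We may therefore meet all of them with every row near $(1,0,\dots,0)$, which gives a regular pair.

\subsubsection{Fold traps}

Take the triples $(z,|z|^2,c_0z^2)$ with $z=\beta w$ and $\beta$ near $1$, together with their nearby multiples. The polynomial~\eqref{eq:p} has a multiple root $\tau_0$ when
\[
\im c_0=-\frac{2\tau_0^3}{1+\tau_0^2},\qquad 2\re c_0=1+3\tau_0^2+2\tau_0\im c_0 .
\]
Let $\tau_0$ range over a short fixed interval of small positive numbers. The third root is then simple and close to $-2\tau_0$, and~\eqref{eq:suff} holds near both roots. The triples with $c_0$ within $\delta$ of this arc have volume $\asymp\delta$.

For each such triple,~\eqref{eq:line} shows that $\{|F|\lesssim\delta\}$ has measure $\gtrsim\delta^{3/2}$ near the double root and $\gtrsim\delta^2$ near the simple root. Place $M-1$ rows in the first set and one row in the second. Then $\Phi_\bW$ has four singular values $\gtrsim1$, so each $\bW$ arises from triples of volume $O(\delta^4)$. By Fubini's theorem the traps have measure
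\[
\gtrsim\delta^{1+\frac32(M-1)+2-4}=\delta^{(3M-5)/2}.
\]

\subsubsection{Cusp traps}

Let $\eta=\delta^{1/3}$ and $\bW=[\mathbf w,\Xi]$, where $\Xi\in\C^{M\times(k-1)}$ has rows $\xi_j$. Consider the following $k^2+1$ vectors of $\R^M$: the all-ones vector, a vector $\hat\by$, the columns of $\re\Xi$ and $\im\Xi$, and the values at the $\xi_j$ of a basis of Hermitian forms on $\C^{k-1}$. Since $M>k^2$, they are independent for generic $(\Xi,\hat\by)$. Let $(\Xi,\hat\by)$ range over a small ball around such a point, and fix a complement $\mathcal N$ of their span.

Put $y_j=\eta\hat y_j$. Let $h_2\succeq0$ be Hermitian with $\|h_2\|\le\eta^2$, and let $\mathbf f\in\mathcal N$ with $\|\mathbf f\|\le\delta$. Let $\beta\in\C$ be near $1$, and let $\bb'$ lie in the unit ball of $\C^{k-1}$. Define
\begin{equation}
z_j=1-y_j^2-h_2(\xi_j)+f_j+\ii y_j,\qquad \mathbf w=\beta\bz+\Xi\bb' .\label{eq:cusp}
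\end{equation}
Then $z_j$ is the value of a linear form $z$ at row $j$. The triple $(z,|z|^2+h_2,z^2/2)$ satisfies~\eqref{eq:suff}, and at the rows
\[
\re F=f_j+O(\eta^4),\qquad \im F=y_j(\re z_j-1)=O(\eta^3).
\]
The singular values of $\bW$ are $\asymp1$, because the all-ones vector and the columns of $\Xi$ are independent. So $\bW$ is a $\delta$-trap.

For fixed $\Xi$, formula~\eqref{eq:cusp} is a polynomial map from the $2M$ real parameters $(y,\beta,\bb',h_2,\mathbf f)$ to $\mathbf w$. To find its Jacobian, divide by $\beta$ and apply the map $\bv\mapsto(\re v_j+2y_j\im v_j)_j$, which annihilates the derivatives in $y$. This map sends $\bz$ to $\one+O(\eta^2)$ and $\ii\bz$ to $\eta\hat\by+O(\eta^3)$. Up to errors $O(\eta)$, it sends the other derivatives to a basis of the span of the remaining listed vectors and $\mathcal N$. The Jacobian is therefore $\asymp\eta$.

By B\'ezout's theorem, each $\mathbf w$ has boundedly many preimages with nonzero Jacobian. The traps thus have measure
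\[
\gtrsim\eta\cdot\eta^M\cdot\eta^{2(k-1)^2}\cdot\delta^{M-k^2-1}=\delta^{(4M-k^2-4k)/3}.
\]
\hfill$\square$

\end{document}
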